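\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\def\X{\mathcal{X}}
\def\T{\mathcal{T}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}

\begin{document}

\title{OPTIMALITY OF THE GREEDY TENSOR PRODUCT ALGORITHM FOR CONVEX NONLINEAR PROBLEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The greedy algorithm known as Proper Generalized Decomposition minimizes a convex energy by adding one product $r(t)s(x)$ at a time, without revising the previous terms. We prove that it is asymptotically as accurate as the singular value decomposition of the unknown solution when the energy is a tensor product norm perturbed by a convex term of lower order. Every algebraic rate of best rank-$n$ approximation is then attained, with the same leading constant. This applies to the penalized obstacle problem with any number of random parameters. When the principal part is a sum of two separated terms, or depends analytically on one parameter, all algebraic rates are still attained, up to a logarithm for Poisson-type equations. An example shows that strong convexity and smoothness alone do not suffice, even for condition numbers arbitrarily close to one.
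\end{abstract}

\section{Introduction}

Two questions about separated representations of functions $u(t,x)$ lie behind this work:
\begin{itemize}
\item in uncertainty quantification, where $t\in\R^p$ collects the random parameters and $x\in\R^d$ is the position, can a reduced model built term by term be as short as the Karhunen--Lo\`eve expansion of the solution?
\item for elliptic equations on product domains, why does such a construction converge much faster in practice than the available estimates predict?
\end{itemize}

In both situations $u$ minimizes a strongly convex functional $\E$ on a Hilbert space $V$. Starting from $u_0=0$, the greedy algorithm computes
\begin{equation}\label{algo}
r_n\otimes s_n\in\mathop{\rm argmin}_{r\otimes s}\ \E(u_{n-1}+r\otimes s),\qquad u_n=u_{n-1}+r_n\otimes s_n .
\end{equation}
Since $u_n$ has rank at most $n$, its error is at least
$$
E_n(u)=\inf\{\|u-w\|_V\;|\;{\rm rank}\,w\le n\}.
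$$
Equality holds if $\E(v)=\frac12\|v-u\|^2$ for a tensor product norm, because (\ref{algo}) then produces the singular value decomposition (SVD) of $u$. For other energies, the early terms contain errors which the later terms have to repair, and it is not clear how many terms this wastes.

\medskip

The method goes back to \cite{AMCK,Nouy}. Its convergence was proved by Le Bris, Leli\`evre and Maday \cite{LLM} for the Poisson equation, by Canc\`es, Ehrlacher and Leli\`evre \cite{CEL} for strongly convex energies, and by Falc\'o and Nouy \cite{FN} in Banach spaces. The known rates are of two kinds. The first kind requires the norm of the gradient to be controlled by its action on single products. This gives the exponential rate of \cite{CEL} in finite dimension; see also \cite{BBF} for norming dictionaries. Such a control is lost when the discretization is refined. The second kind comes from the pure greedy algorithm for an arbitrary dictionary. For quadratic energies and solutions with an absolutely convergent expansion, it gives $O(n^{-1/6})$ \cite{DT,LLM,FS}. The exponent can be raised to about $0.182$ \cite{Sil}, and no further for general dictionaries \cite{KS}. Bounds comparable to $E_n(u)$ are available for algorithms which recompute or recompress the previous terms, see for instance \cite{SGS,BD}. We know of no such bound for (\ref{algo}) outside the case of the SVD.

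We establish the following results.
\begin{itemize}
\item If $\E$ is a tensor product norm perturbed by a convex term of lower order, then
$$
\limsup_{n\to\infty}n^\nu\|u-u_n\|_V=\limsup_{n\to\infty}n^\nu E_n(u)\qquad\mbox{for every }\nu>0,
$$
and $\|u-u_n\|_V/E_n(u)\to1$ whenever $E_n(u)/E_{2n}(u)$ is bounded (Theorem~\ref{th1}). This covers the random obstacle problem, which is the main application in \cite{CEL}.
\item For a wider class of principal parts, all algebraic rates are attained up to a constant, or up to a logarithm for semilinear Poisson equations (Theorem~\ref{th2}). It is not necessary to solve (\ref{algo}) exactly for this.
\item For the Poisson equation with a right-hand side of rank $m$, the error is $O(e^{-c\sqrt{n/m}})$, uniformly in the discretization (Theorem~\ref{th3}).
\item Under the assumptions of \cite{CEL} alone, a solution of finite rank may be approached at only an algebraic rate (Theorem~\ref{th4}).
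\end{itemize}

All the results concern products of two factors, each of which may depend on many variables. General principal parts with three or more separated terms are not covered.

Section~2 contains the setting, the two main theorems and their applications. The theorems are proved in Sections~3 and~4. The Poisson equation is treated in Section~5, inexact solutions of (\ref{algo}) in Section~6, and the counterexample in Section~7.

\section{Presentation of the problem and the optimality results}

\subsection{General theoretical setting}

Let $V_t$ and $X=L^2(\Omega,\mu)$ be real separable Hilbert spaces, with $\mu$ $\sigma$-finite. The first factor $r$ belongs to $V_t$, and the second factor $s$ is a function on $\Omega$. In applications, $s$ is obtained from a function of $x$ through a linear isomorphism, such as a spectral transform. This changes neither the ranks nor the algorithm.

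Let $I=[0,1]$ or $I=[0,\infty)$, and let $\tau:\Omega\to I$ be measurable. Let $(B_\tau)_{\tau\in I}$ be a family of scalar products on $V_t$, whose norms $\|\cdot\|_\tau$ are each equivalent to the norm of $V_t$. We define $V$ as the Hilbert space of measurable maps $v:\Omega\to V_t$ with finite norm $\|v\|$ for the scalar product
$$
\langle v,w\rangle=\int_\Omega B_{\tau(\xi)}\big(v(\xi),w(\xi)\big)\,d\mu(\xi).
$$
If $B_\tau$ does not depend on $\tau$, then $V$ is the Hilbert tensor product $V_t\otimes X$, and we take $I=[0,1]$.

We denote by $\Sigma$ the set of the products $r\otimes s:\xi\mapsto s(\xi)r$ which belong to $V$. The rank of $w$ is the least number of elements of $\Sigma$ whose sum is $w$. Multiplication by the indicator function of $\{\tau\le\ell\}$ is an orthogonal projector in $V$, denoted by $\chi_\ell$. The energy is
$$
\E(v)=\tfrac12\|v\|^2+\G(v),
$$
where $\G$ is differentiable. We call $\frac12\|v\|^2$ its principal part. Gradients are taken with respect to $\langle\cdot,\cdot\rangle$. We use the following assumptions.

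\begin{description}
\item{$(H1)$} $\E$ is $\alpha$-convex for some $\alpha>0$, and $\E'$ is Lipschitz on bounded sets.
\item{$(H2)$} There are numbers $\eta_M\to0$ and subspaces $Y_M\subset X$ with $\dim Y_M\le M$ such that, for every bounded set $K\subset V$ and some constant $C_K$,
$$
|\langle\G'(v)-\G'(w),z\rangle|\le C_K\,\eta_M\|v-w\|\,\|z\|
$$
for all $M\ge1$, $v,w\in K$ and $z\in V\cap(V_t\otimes Y_M^\perp)$.
\item{$(H3)$} The maps $\tau\mapsto B_\tau(r,r')$ are smooth, and for some $\Lambda\ge1$,
$$
|\partial_\tau^jB_\tau(r,r')|\le j!\,\Lambda^j\|r\|_\tau\|r'\|_\tau\qquad(j\ge1,\ \tau\in I,\ r,r'\in V_t).
$$
\item{$(H4)$} There is $\gamma>0$ such that $\|(1-\chi_\ell)\G'(v)\|\le C_Ke^{-\gamma\ell}$ for every bounded set $K\subset V$, all $v\in K$ and all $\ell\ge1$.
\end{description}

Assumption $(H1)$ is the hypothesis made on the energy in \cite{CEL}. Assumption $(H2)$ says that $\G$ is of lower order with respect to the second variable. It requires neither smallness of $\G$ nor any compactness in the first variable.

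Let $u$ be the minimizer of $\E$. The set $\Sigma$ is weakly closed in $V$, as one sees by applying the projectors $\chi_\ell$, so that (\ref{algo}) always has a solution \cite[Proposition~3.1]{CEL}. In what follows, $(u_n)$ is any sequence produced by (\ref{algo}).

We call a sequence $(\omega_n)_{n\ge1}$ \emph{moderate} if it is positive, nonincreasing, and $\sup_n\omega_n/\omega_{2n}<\infty$. An example is $n^{-\nu}$, for any $\nu>0$. For every moderate sequence there is $\nu>0$ such that
\begin{equation}\label{moderate}
\omega_m\le(2n/m)^\nu\,\omega_n\qquad(1\le m\le n).
\end{equation}

\begin{thm}\label{th1}
Let $V=V_t\otimes X$ with the tensor product norm, let $\G$ be convex, and assume $(H1)$ and $(H2)$. Then, for every moderate sequence $(\omega_n)$,
$$
\limsup_{n\to\infty}\frac{\|u-u_n\|}{\omega_n}=\limsup_{n\to\infty}\frac{E_n(u)}{\omega_n}.
$$
If $(E_n(u))$ is itself moderate, then
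$$
\lim_{n\to\infty}\frac{\|u-u_n\|^2}{E_n(u)^2}=\lim_{n\to\infty}\frac{2(\E(u_n)-\E(u))}{E_n(u)^2}=1 .
$$
\end{thm}

\begin{thm}\label{th2}
Assume $(H1)$, $(H3)$, and $(H2)$ with $\eta_M=M^{-\gamma}$ for some $\gamma>0$. Let $(\omega_n)$ be a moderate sequence such that $E_n(u)=O(\omega_n)$.
\begin{itemize}
\item[(i)] If $I=[0,1]$, then $\|u-u_n\|=O(\omega_n)$.
\item[(ii)] If $I=[0,\infty)$ and $(H4)$ holds, then $\|u-u_n\|=O(\omega_{m(n)})$, where $m(n)=\lceil n/\log^3(n+2)\rceil$.
\end{itemize}
\end{thm}

\begin{rem}
In all these cases, if $E_n(u)$ decays faster than every power of $n$, so does the greedy error. By contrast, for a general dictionary the pure greedy algorithm may converge no faster than $n^{-1/2}$ on a sum of two dictionary elements \cite{DT}.
\end{rem}

\subsection{Prototypical problems}

Throughout this subsection, $\X\subset\R^d$ is a bounded Lipschitz domain.

\subsubsection{Obstacle problems with random data}

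Let $T$ be a random variable with values in $\T\subset\R^p$. Take $V_t=L^2_T(\T)$, identify $X$ with $H^1_0(\X)$, and consider the penalized energy of \cite{CEL},
$$
\E(v)=\mathbb{E}\Big[\frac12\int_\X|\nabla_xv|^2-\langle f,v\rangle_{H^{-1},H^1_0}+\frac\rho2\int_\X[g-v]_+^2\Big],
$$
with $f\in L^2_T(\T,H^{-1}(\X))$, $g\in L^2_T(\T,H^1_0(\X))$ and $\rho>0$. Here $\G$ is convex and $(H1)$ holds. Let $Y_M$ be spanned by the first $M$ Dirichlet eigenfunctions of $\X$. The eigenvalues satisfy $\lambda_M\ge cM^{2/d}$, so that for $z\in V_t\otimes Y_M^\perp$,
$$
|\langle\G'(v)-\G'(w),z\rangle|\le\rho\|v-w\|_{L^2}\|z\|_{L^2}\le\rho(\lambda_1\lambda_{M+1})^{-1/2}\|v-w\|\,\|z\| .
$$
Thus $(H2)$ holds with $\eta_M=M^{-1/d}$, and Theorem~\ref{th1} applies. In this case $E_n(u)$ is the error of the truncated Karhunen--Lo\`eve expansion of $u$ in $H^1_0(\X)$. There is no restriction on $p$, $d$, $\rho$, the law of $T$, or the regularity of the data in $t$.

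\subsubsection{Random coefficients and contact problems}

Let $V_x$ be a closed subspace of $H^1(\X;\R^k)$. Let $a_0,a_1$ be bounded nonnegative symmetric forms on $V_x$ with coercive sum, and let $\kappa_0,\kappa_1$ be functions on $\T$ bounded above and below by positive constants. Consider the principal part given by
$$
\|v\|^2=\mathbb{E}\big[\kappa_0(T)a_0(v,v)+\kappa_1(T)a_1(v,v)\big].
$$
By the spectral theorem, $(V_x,a_0+a_1)$ is isometric to a space $L^2(\Omega,\mu)$ in which $a_1$ is represented by multiplication by a function $\tau$ with values in $[0,1]$. Hence $(H3)$ holds with
$$
B_\tau(r,r')=\mathbb{E}\big[((1-\tau)\kappa_0+\tau\kappa_1)\,rr'\big].
$$
The embedding into $L^2(\X)$ and the trace map into $L^2(\partial\X)$ have algebraically decaying singular values. A quadratic penalization of a unilateral constraint, in $\X$ or on $\partial\X$, therefore satisfies $(H2)$ with $\eta_M=M^{-\gamma}$, the space $Y_M$ being spanned by the first singular vectors. Theorem~\ref{th2}(i) thus covers two-phase media with random conductivities, and isotropic elasticity with random Lam\'e constants and penalized contact, for any finite contrast.

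It also covers every symmetric coercive linear problem whose bilinear form depends analytically on one parameter in $[0,1]$. For this, exchange the roles of the variables: $\Omega$ is the parameter interval, $\tau(\xi)=\xi$, $B_\tau$ is the bilinear form, and $\G$ is linear.

\subsubsection{Semilinear Poisson equations}

Let $\T\subset\R^p$ be a bounded Lipschitz domain, let $U_1,U_2$ be bounded functions, and let $V$ be $H^1(\T\times\X)$ or $H^1_0(\T\times\X)$, with
$$
\|v\|^2=\int_{\T\times\X}(|\nabla v|^2+v^2)\,e^{-U_1(t)-U_2(x)},\qquad\G(v)=\int_{\T\times\X}F(t,x,v).
$$
Suppose that $\partial_vF$ is uniformly Lipschitz in $v$, that $\partial_vF(\cdot,\cdot,0)\in L^2$, and that $\E$ is strongly convex. Expand $v$ in the eigenfunctions of the weighted Laplacian on $\X$, with eigenvalues $\lambda_j$. Then $\Omega=\N^*$, $\tau(j)=\log(1+\lambda_j)$, and
$$
B_\tau(r,r')=\int_\T(\nabla r\cdot\nabla r'+e^\tau rr')\,e^{-U_1},
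$$
so $(H3)$ holds with $\Lambda=1$. Assumption $(H2)$ holds with $\eta_M=M^{-1/d}$ as above, and $(H4)$ follows from $\|(1-\chi_\ell)z\|_{L^2}\le Ce^{-\ell/2}\|z\|$. By Theorem~\ref{th2}(ii), for every $\nu>0$,
$$
E_n(u)=O(n^{-\nu})\quad\Longrightarrow\quad\|u-u_n\|_{H^1}=O\big(n^{-\nu}(\log n)^{3\nu}\big).
$$
The function $F$ need not be separated in $t$ and $x$. In particular, this includes the penalized committor problem of \cite{CEL} for a potential $U_1(t)+U_2(x)$, with no product structure required of the two target sets.

\section{Proof of Theorem~\ref{th1}}

\subsection{Elementary estimates}

This subsection only uses $(H1)$ and $(H3)$. The latter is trivial in the setting of Theorem~\ref{th1}. We write
$$
z_k=r_k\otimes s_k,\qquad e_k=u-u_k,\qquad\Delta_k=\E(u_k)-\E(u),\qquad\delta_k=\Delta_{k-1}-\Delta_k,
$$
and
$$
R_k=-\E'(u_k)=e_k+\G'(u)-\G'(u_k).
$$
The sequence $(\Delta_k)$ is nonincreasing, so $\|e_k\|\le(2\Delta_0/\alpha)^{1/2}$. From now on, $K$ is the closed ball of center $u$ and twice this radius, and $L$ is a Lipschitz constant of $\E'$ on $K$. In particular,
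\begin{equation}\label{equiv}
\tfrac\alpha2\|e_k\|^2\le\Delta_k\le\tfrac L2\|e_k\|^2 .
\end{equation}
The letters $C$ and $c$ denote positive constants which may depend on the problem, but not on the integers $k,m,n,M,N,q$.

The next lemma is essentially contained in \cite{CEL}.

\begin{lem}\label{basic}
For all $k\ge1$,
\begin{align}
\langle R_k,r_k\otimes s\rangle&=0&&\mbox{whenever }r_k\otimes s\in V,\label{euler}\\
|\langle R_{k-1},z\rangle|&\le\sqrt{2L\delta_k}\,\|z\|&&\mbox{for all }z\in\Sigma,\label{greedy}\\
\tfrac\alpha2\|z_k\|^2&\le\delta_k.\label{step}
\end{align}
\end{lem}

\begin{proof}
Equation (\ref{euler}) is the Euler equation with respect to $s$. Together with $\alpha$-convexity at $u_k$, it gives (\ref{step}). Let $z\in\Sigma$ have norm one, and let $\lambda=\langle R_{k-1},z\rangle/L$. Then $|\lambda|\le\|e_{k-1}\|$, so $u_{k-1}+\lambda z\in K$. Hence $\E(u_{k-1}+\lambda z)\le\E(u_{k-1})-L\lambda^2/2$, which proves (\ref{greedy}).
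\end{proof}

Let $\Omega_1=\{\tau\le1\}$ and $\Omega_j=\{j-1<\tau\le j\}$ for $j\ge2$. The \emph{local rank} of $w\in V$ is the sum of the ranks of its restrictions to the sets $\Omega_j$. When $I=[0,1]$, it is simply the rank.

\begin{lem}\label{lowrank}
If $w$ has local rank at most $N$, then
\begin{align}
|\langle R_k,w\rangle|&\le C\sqrt{N\delta_{k+1}}\,\|w\|,\label{test}\\
\Delta_k&\le C\big(N\delta_{k+1}+\|e_k-w\|^2\big).\label{descent}
\end{align}
\end{lem}

\begin{proof}
By $(H3)$, $\|r\|_\tau^2\le e^{\Lambda|\tau-\tau'|}\|r\|_{\tau'}^2$. On functions supported in $\Omega_j$, the norm of $V$ is thus equivalent, uniformly in $j$, to that of $(V_t,B_j)\otimes X$. Taking the SVD of each restriction, we write $w$ as a sum of at most $N$ elements $w_i\in\Sigma$ with $\sum_i\|w_i\|^2\le C\|w\|^2$. Then (\ref{test}) follows from (\ref{greedy}).

If $\|e_k-w\|\ge\|e_k\|$, then (\ref{descent}) follows from (\ref{equiv}). Otherwise $\|w\|\le2\|e_k\|$, and
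$$
\alpha\|e_k\|^2\le\langle R_k,e_k\rangle\le C\sqrt{N\delta_{k+1}}\,\|e_k\|+L\|e_k\|\,\|e_k-w\| .
$$
We conclude with (\ref{equiv}) again.
\end{proof}

\subsection{Comparison with the singular value decomposition}

We now make the assumptions of Theorem~\ref{th1}, so that we may take $\alpha=1$. Let $\sigma_1(v)\ge\sigma_2(v)\ge\cdots$ be the singular values of $v\in V_t\otimes X$. We use the classical facts
$$
E_n(v)^2=\sum_{j>n}\sigma_j(v)^2,\qquad\sigma_j(v)\le\frac{\|v\|}{\sqrt j},\qquad\sigma_{i+j-1}(v+w)\le\sigma_i(v)+\sigma_j(w).
$$
The idea is to start from a step at which the error is spread over many singular values. We then show that the following steps collect the energy of these singular values one after the other, with a negligible loss.

\begin{prop}\label{prop1}
For all integers $M\ge1$ and $1\le m\le n/4$,
\begin{equation}\label{main1}
2\Delta_n\le E_{n-4m}(u)^2+C\kappa\,\Delta_m,\qquad\mbox{where }\ \kappa=\sqrt{\frac Mm}+\eta_M\sqrt{\frac nM}.
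\end{equation}
\end{prop}

\begin{proof}
Since $\Delta_n\le\Delta_m$, we may assume that $\kappa\le1$. Then $M\le m$, and $\eta:=C_K\eta_M\le C\kappa$. Let $P$ be the orthogonal projector onto $V_t\otimes Y_M^\perp$, and let $y_k=Pe_k$. By $(H2)$,
\begin{equation}\label{close}
\|PR_k-y_k\|\le\eta\|e_k\|\le\eta\sqrt{2\Delta_m}\qquad(k\ge m),
\end{equation}
and, whenever $z\in PV$ and $v,v+z\in K$,
\begin{equation}\label{flat}
\E(v+z)\le\E(v)+\langle\E'(v),z\rangle+\tfrac{1+\eta}2\|z\|^2 .
\end{equation}
Apply (\ref{flat}) with $v=u_k$, taking for $z$ the first term of the SVD of $PR_k$ divided by $1+\eta$. This is allowed because $\|z\|\le\|e_k\|$. We obtain
\begin{equation}\label{gain}
\sigma_1(PR_k)^2\le2(1+\eta)\delta_{k+1}.
\end{equation}

Choose $a$ with $m\le a<2m$ and $\delta_{a+1}\le\Delta_m/m$. For $a\le k<n$, write
$$
y_a=PR_k+(y_k-PR_k)+(y_a-y_k).
$$
The last term has rank at most $k-a$. Therefore (\ref{close}) and (\ref{gain}) give
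$$
\sigma_{M+k-a}(y_a)\le\sigma_1(PR_k)+\sigma_M(y_k-PR_k)\le\sqrt{2(1+\eta)\delta_{k+1}}+\eta\sqrt{2\Delta_m/M}.
$$
Taking the $\ell^2$ norm with respect to $k$, we get
\begin{align}
\sum_{j=M}^{M+n-a-1}\sigma_j(y_a)^2&\le\Big(\sqrt{2(1+\eta)(\Delta_a-\Delta_n)}+\eta\sqrt{2n\Delta_m/M}\Big)^2\notag\\
&\le2(\Delta_a-\Delta_n)+C\kappa\Delta_m.\label{middle}
\end{align}
Since $y_a=Pu-Pu_a$ and $Pu_a$ has rank at most $a$, the later singular values satisfy
\begin{equation}\label{tail}
\sum_{j\ge M+n-a}\sigma_j(y_a)^2\le E_{n-a}(y_a)^2\le E_{n-2a}(u)^2\le E_{n-4m}(u)^2 .
\end{equation}

Let $y'\in PV$ be obtained from $y_a$ by removing the first $M-1$ terms of its SVD, and let $w=e_a-y'$. Then $w$ has rank at most $2M$ and is orthogonal to $y'$. Hence $w$ and $y'$ have norm at most $\|e_a\|\le\sqrt{2\Delta_m}$. As $u_a+w=u-y'$, convexity, (\ref{flat}) with $v=u$, and (\ref{test}) yield
\begin{align*}
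2\Delta_a&\le2\big(\E(u-y')-\E(u)\big)+2\langle R_a,w\rangle\\
&\le(1+\eta)\|y'\|^2+C\sqrt{M\delta_{a+1}\Delta_m}\ \le\ \|y'\|^2+C\kappa\Delta_m .
\end{align*}
Finally, $\|y'\|^2$ is the sum of the left-hand sides of (\ref{middle}) and (\ref{tail}). The terms $2\Delta_a$ cancel, and (\ref{main1}) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $\lambda=\limsup E_n(u)/\omega_n$ and $D_n=2\Delta_n/\omega_n^2$. Since
$$
E_n(u)^2\le\|e_n\|^2\le2\Delta_n,
$$
both statements follow if we prove that $\limsup D_n\le\lambda^2$ when $\lambda<\infty$.

Fix $\varepsilon\in(0,1/16]$ and let $m=\lfloor\varepsilon n\rfloor$. For $M=\lceil\varepsilon'm\rceil$ with $\varepsilon'>0$ fixed, $\kappa$ tends to $\sqrt{\varepsilon'}$ as $n\to\infty$. Hence $\inf_M\kappa\to0$. By (\ref{moderate}) and (\ref{main1}),
$$
D_n\le E_{n-4m}(u)^2/\omega_n^2+o(1)\,D_m .
$$
The first term is bounded, so $(D_n)$ is bounded by induction. Consequently, the second term tends to zero. By monotonicity of the singular values,
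$$
E_{n-4m}(u)^2-E_n(u)^2\le4m\,\sigma_{n-4m+1}(u)^2\le16\,\varepsilon\,E_{\lfloor n/2\rfloor}(u)^2 .
$$
Therefore $\limsup D_n\le(1+C\varepsilon)\lambda^2$, where $C$ only depends on $(\omega_n)$. It remains to let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{th2}}

The preceding proof relies on an exact balance of energy, which is lost when $B_\tau$ varies. We show instead that $e_n$ remains close to a function whose rank is much smaller than $n$, so that (\ref{descent}) forces a fast decay. We first prove that, outside a subspace of small dimension, the error evolves almost as under a product of projectors depending on $\tau$. We then bound the rank which such a product can create.

We may assume that $(H2)$ and, in case (ii), $(H4)$ hold with the same $\gamma\le1/2$. We set $\beta=\gamma/5$ and fix integers $1\le m\le n/2$. In case (i), let $\ell=1$. In case (ii), let $\ell=\lceil C_0\log n\rceil$ with $C_0=(2\nu+1)/(2\gamma)$, where $\nu$ is given by (\ref{moderate}).

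\subsection{Increments of the greedy sequence}

The next lemma combines an estimate in the spirit of Jones \cite{Jones} with a dyadic decomposition of Rademacher--Menshov type. We use the convention $u_\infty=u$.

\begin{lem}\label{chain}
Let $j_*=\lceil\log_2n\rceil$. There is a finite family $\mathcal F$ of pairs $(a,b)$, with $m\le a<b\le\infty$, such that
$$
\sum_{(a,b)\in\mathcal F}\|u_b-u_a\|^2\le C\Delta_m\log n,
$$
and such that each integer $k\in[m,n]$ is joined to $\infty$ by a chain of $j_*+1$ pairs of $\mathcal F$.
\end{lem}

\begin{proof}
For $a<b<\infty$, $\alpha$-convexity at $u_b$ and (\ref{greedy}) give
$$
\tfrac\alpha2\|u_b-u_a\|^2\le\Delta_a-\Delta_b+\sqrt{2L\delta_{b+1}}\sum_{a<k\le b}\|z_k\| .
$$
By (\ref{step}) and the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{incr}
\|u_b-u_a\|^2\le C\big(\Delta_a-\Delta_b+(b-a)\delta_{b+1}\big).
\end{equation}

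For a dyadic interval of integers $J=[i2^j,(i+1)2^j)$, let $k(J)\in J$ minimize $\delta_{k+1}$ over $J$. Let $J^+$ be the dyadic interval of length $2^{j+1}$ which lies immediately to the right of the parent of $J$. Thus $J^+\subset[(i+1)2^j,(i+4)2^j)$. Let $\mathcal J_0$ consist of the singletons in $[m,n]$, and let $\mathcal J_{j+1}=\{J^+\,|\,J\in\mathcal J_j\}$. The family $\mathcal J_{j_*}$ has at most two elements. We put in $\mathcal F$ the pairs $(k(J),k(J^+))$ for $J\in\mathcal J_j$ and $j<j_*$, and the pairs $(k(J),\infty)$ for $J\in\mathcal J_{j_*}$. The required chains exist by construction.

Consider the pairs $(a,b)$ of a fixed level $j<j_*$. Each integer belongs to at most four of the intervals $[a,b)$, so the terms $\Delta_a-\Delta_b$ sum to at most $4\Delta_m$. Moreover,
$$
(b-a)\delta_{b+1}\le2\sum_{k\in J^+}\delta_{k+1},
$$
and each $J^+$ comes from at most two intervals $J$. These terms also sum to at most $4\Delta_m$. By (\ref{incr}), each level contributes at most $C\Delta_m$. By (\ref{equiv}), so do the last two pairs.
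\end{proof}

\subsection{Elimination of the lower-order term}

Let $\zeta=1/\lceil n^{\gamma/2}\rceil$, $Q=\ell/\zeta$ and $\tau_i=i\zeta$. We split $\{\tau\le\ell\}$ into the cells $\Omega^i=\{\tau_{i-1}<\tau\le\tau_i\}$, $1\le i\le Q$, the set $\{\tau=0\}$ being added to $\Omega^1$. Each cell lies in one of the sets $\Omega_j$. We freeze the scalar product on each cell by setting
$$
[v,w]=\sum_{i=1}^Q\int_{\Omega^i}B_{\tau_i}(v,w)\,d\mu,\qquad|v|=[v,v]^{1/2}.
$$
By $(H3)$, $|v|$ is uniformly equivalent to $\|\chi_\ell v\|$, and
\begin{equation}\label{freeze}
|\langle v,z\rangle-[v,z]|\le C\zeta\|v\|\,\|z\|\qquad(v\in V,\ z\in\chi_\ell V).
\end{equation}

\begin{prop}\label{decouple}
There are closed subspaces $X_i\subset L^2(\Omega^i)$, whose codimensions sum to at most $Cn^{1-\beta}$, and a number $\vartheta\ge0$ with $n\vartheta^2\le Cn^{-\beta}\Delta_m$, such that
\begin{equation}\label{dec}
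\big|\langle R_k,r\otimes s\rangle-[e_k,r\otimes s]\big|\le\vartheta\,|r\otimes s|
\end{equation}
for all $m\le k\le n$, $r\in V_t$ and $s\in X_1\oplus\cdots\oplus X_Q$.
\end{prop}

\begin{proof}
We may assume that $\Delta_m>0$. Let $M=\lceil\sqrt n\,\rceil$, so that $\eta_M\le2\zeta$. The space $X_i'=L^2(\Omega^i)\cap Y_M^\perp$ has codimension at most $M$ in $L^2(\Omega^i)$. Let $V_1=\bigoplus_iV_t\otimes X_i'$. For $v\in K$, define $g(v)\in V_1$ by
$$
[g(v),z]=-\langle\E'(v),z\rangle-[u-v,z]\qquad(z\in V_1).
$$
Then $g(u)=0$. By $(H2)$ and (\ref{freeze}), $|g(v)-g(w)|\le C\zeta\|v-w\|$ on $K$. Lemma~\ref{chain} gives
\begin{equation}\label{budget}
\sum_{(a,b)\in\mathcal F}|g(u_a)-g(u_b)|^2\le C\zeta^2\Delta_m\log n .
\end{equation}

Define $\theta>0$ by $\theta^2=\zeta^{3/2}\Delta_m/n$. For each $(a,b)\in\mathcal F$ and each $i$, take the SVD, in $(V_t,B_{\tau_i})\otimes X_i'$, of the restriction of $g(u_a)-g(u_b)$ to $\Omega^i$. Let $X_i$ be the orthogonal complement in $X_i'$ of all the right singular vectors so obtained whose singular value exceeds $\theta$. By (\ref{budget}), there are at most $C\zeta^{1/2}n\log n$ such vectors in all. The total codimension is thus at most
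$$
QM+C\zeta^{1/2}n\log n\le C\big(n^{3/4}+n^{1-\gamma/4}\big)\log n\le Cn^{1-\beta}.
$$
For $m\le k\le n$, $g(u_k)$ is a sum of $j_*+1$ of the increments in (\ref{budget}). Hence
$$
|[g(u_k),r\otimes s]|\le(j_*+1)\,\theta\,|r\otimes s|\qquad(s\in X_i).
$$
Summing over the cells, we obtain (\ref{dec}) with $\vartheta=\sqrt Q\,(j_*+1)\theta$. Finally,
$$
n\vartheta^2=\ell\,(j_*+1)^2\zeta^{1/2}\Delta_m\le Cn^{-\beta}\Delta_m .
$$
\end{proof}

The part of the error outside the cells vanishes in case (i). In case (ii), it is controlled as follows.

\begin{lem}\label{high}
In case (ii), $\|(1-\chi_\ell)e_k\|^2\le Cn^{-2\nu}$ for all $k\le n$.
\end{lem}

\begin{proof}
Write $v^\sharp=(1-\chi_\ell)v$. By (\ref{euler}), $\langle u_k^\sharp+\G'(u_k)^\sharp,z_k^\sharp\rangle=0$. Hence
$$
\|u_k^\sharp\|^2=\|u_{k-1}^\sharp\|^2-2\langle\G'(u_k)^\sharp,z_k^\sharp\rangle-\|z_k^\sharp\|^2\le\|u_{k-1}^\sharp\|^2+\|\G'(u_k)^\sharp\|^2 .
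$$
Since $u_0=0$ and $u=-\G'(u)$, assumption $(H4)$ gives $\|e_k^\sharp\|^2\le Cne^{-2\gamma\ell}\le Cn^{-2\nu}$.
\end{proof}

\subsection{Products of projectors depending on a parameter}

Apply $n$ projectors of corank one, with fixed kernels but depending on $\tau$, to a space of dimension $m$. As $\tau$ varies, the images may span a space of dimension $m+n$. The following result shows that they essentially lie in a space of dimension of order $\sqrt{mn}$.

\begin{prop}\label{proj}
Assume $(H3)$, and let $I_0\subset I$ be an interval of length one. Let $r_1,\dots,r_n$ be arbitrary vectors of $V_t$, let $\pi_k(\tau)$ be the $B_\tau$-orthogonal projector onto $\R r_k$, and set
$$
\Pi(\tau)=(1-\pi_n(\tau))\cdots(1-\pi_1(\tau)).
$$
Let $W\subset V_t$ be a subspace of dimension at most $m$, where $1\le m\le n$, and let $q\in\N^*$. There is a subspace $Z\subset V_t$ with $\dim Z\le Cq^2\sqrt{mn}$ such that
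$$
\inf_{\phi'\in Z}\|\Pi(\tau)\phi-\phi'\|_\tau\le C2^{-q}\|\phi\|_\tau\qquad(\tau\in I_0,\ \phi\in W).
$$
The constants only depend on $\Lambda$.
\end{prop}

\begin{proof}
The norms $\|\cdot\|_\tau$, $\tau\in I_0$, are uniformly equivalent, and we equip $V_t$ with one of them. Zero vectors $r_k$ may be discarded, since $n$ is only used as an upper bound below. We normalize the other ones.

\smallskip
\emph{Step 1: a perturbation formula.} Let $\mathcal H=V_t\oplus\R^n$. For $\tau\in I_0$ and $f=(\phi_0,\psi)\in\mathcal H$, there is a unique trajectory $(\phi_k)_{0\le k\le n}$ such that
$$
\phi_k\in\phi_{k-1}+\R r_k,\qquad B_\tau(\phi_k,r_k)=\psi_k\qquad(1\le k\le n).
$$
It is given by $\phi_k=(1-\pi_k(\tau))\phi_{k-1}+\psi_kr_k/\|r_k\|_\tau^2$. The two terms are $B_\tau$-orthogonal, so $\|\phi_k\|_\tau^2\le\|\phi_{k-1}\|_\tau^2+C\psi_k^2$, and
\begin{equation}\label{stable}
\|\phi_k\|\le C\|f\|\qquad(0\le k\le n).
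\end{equation}
Set $F(\tau)f=\phi_n$. Then $\|F(\tau)\|\le C$ and $F(\tau)(\phi,0)=\Pi(\tau)\phi$. We identify $W$ with $W\oplus\{0\}$.

Fix $\bar\tau\in I_0$. For $j\ge1$, define an operator $K_j$ on $\mathcal H$ by
$$
K_jf=\Big(0,\ \Big(\frac1{j!}\,\partial_\tau^jB_\tau(\phi_k,r_k)\Big|_{\tau=\bar\tau}\Big)_{1\le k\le n}\Big),
$$
where $(\phi_k)$ is the trajectory associated with $\bar\tau$ and $f$. By (\ref{stable}), each of the $n$ coordinates is a linear form of norm at most $C\Lambda^j$. Hence the Hilbert--Schmidt norm of $K_j$ is at most $C\Lambda^j\sqrt n$. If $|\tau-\bar\tau|<1/\Lambda$, Taylor's formula shows that the same trajectory is associated with $\tau$ and $f+\sum_j(\tau-\bar\tau)^jK_jf$. Therefore
\begin{equation}\label{resolvent}
F(\bar\tau)=F(\tau)\Big(1+\sum_{j\ge1}(\tau-\bar\tau)^jK_j\Big).
\end{equation}

\smallskip
\emph{Step 2: approximation on a short interval.} Let $J\subset I_0$ be an interval of length $h\le1/(8\Lambda)$, and let $W_J\subset\mathcal H$ be a finite-dimensional subspace. We claim that there are an orthogonal splitting $W_J=W_J'\oplus W_J''$ and a subspace $Z_J\subset V_t$ such that
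\begin{gather}
\dim W_J''\le Cqnh^2,\qquad\dim Z_J\le q\dim W_J,\label{dims}\\
{\rm dist}(F(\tau)f,Z_J)\le C2^{-q}\|f\|\qquad(\tau\in J,\ f\in W_J').\label{good}
\end{gather}
Take $\bar\tau\in J$. The nonnegative operator $\sum_j(4h)^{2j}K_j^*K_j$ has trace at most $Cnh^2$. The span $S$ of its eigenvectors with eigenvalue larger than one thus has dimension at most $Cnh^2$, and
$$
\|h^jK_jf\|\le4^{-j}\|f\|\qquad(f\perp S,\ j\ge1).
$$
For $f\in W_J$, define recursively $f_0=f$ and $f_i=-\sum_{j=1}^ih^jK_jf_{i-j}$. Let $W_J'$ be the space of the $f\in W_J$ such that $f_0,\dots,f_{q-1}$ are orthogonal to $S$. Let $Z_J$ be spanned by the vectors $F(\bar\tau)f_i$ with $f\in W_J$ and $i<q$. Then (\ref{dims}) holds.

Let $f\in W_J'$. By induction, $\|f_i\|\le2^{-i}\|f\|$ for $i<q$. Write $\tau\in J$ as $\bar\tau+\lambda h$ with $|\lambda|\le1$. By the definition of the $f_i$,
$$
\Big(1+\sum_{j\ge1}\lambda^jh^jK_j\Big)\sum_{i<q}\lambda^if_i=f+\sum_{i<q}\ \sum_{j\ge q-i}\lambda^{i+j}h^jK_jf_i .
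$$
The double sum has norm at most $\frac43\sum_{i<q}2^{-i}4^{i-q}\|f\|\le\frac43\,2^{-q}\|f\|$. Applying $F(\tau)$ and using (\ref{resolvent}), we obtain (\ref{good}).

\smallskip
\emph{Step 3: refinement.} Divide $I_0$ into $N_0=\lceil8\Lambda\sqrt{n/m}\,\rceil$ equal intervals. They form generation $0$, and we set $W_J=W$ for each of them. To an interval $J$ of generation $i$, apply Step~2 with $q+i$ in place of $q$. Then assign the space $W_J''$ to each of the two halves of $J$, which belong to generation $i+1$.

Generation $i$ consists of $2^iN_0$ intervals. By (\ref{dims}), they satisfy $\dim W_J\le C(q+i)4^{-i}m$. In particular, $W_J=\{0\}$ for large $i$. The sum $Z$ of all the spaces $Z_J$ has dimension at most
$$
CN_0\,m\sum_{i\ge0}(q+i)^2\,2^{-i}\le Cq^2\sqrt{mn}.
$$
Given $\tau\in I_0$, choose nested intervals $J_0\supset J_1\supset\cdots$ containing $\tau$, one in each generation. Then $W$ is the orthogonal sum of the spaces $W_{J_i}'$. By (\ref{good}), every $f\in W$ satisfies
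$$
{\rm dist}(F(\tau)f,Z)\le C\sum_{i\ge0}2^{-q-i}\|f\|\le C2^{-q}\|f\| .
$$
\end{proof}

\subsection{Proof of the rates}

Set $\varepsilon_n=0$ in case (i) and $\varepsilon_n=n^{-2\nu}$ in case (ii).

\begin{prop}\label{prop2}
For $1\le m\le n/2$,
\begin{equation}\label{main2}
\Delta_n\le C\big(E_m(u)^2+\varepsilon_n\big)+C\bigg(n^{-\beta}+\exp\Big(-c\Big(\frac n{m\ell^2}\Big)^{1/6}\Big)\bigg)\Delta_m .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\kappa:=(n/(m\ell^2))^{1/6}\ge1$. Let $q=\lceil\kappa\rceil$. Let $X_*=X_1\oplus\cdots\oplus X_Q$ be given by Proposition~\ref{decouple}, and let $Pv$ be the $[\cdot,\cdot]$-orthogonal projection of $\chi_\ell v$ onto $V_t\otimes X_*$. The map $P$ acts on the second factor only. Set $y_k=Pe_k$.

Let $\pi_k$ be the $[\cdot,\cdot]$-orthogonal projector of $V_t\otimes X_*$ onto $r_k\otimes X_*$. On the cell $\Omega^i$, it acts pointwise as the $B_{\tau_i}$-orthogonal projector onto $\R r_k$. Since $y_k-y_{k-1}=-Pz_k$ belongs to $r_k\otimes X_*$, we have
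$$
y_k=(1-\pi_k)y_{k-1}+\pi_ky_k .
$$
Moreover, (\ref{euler}) and (\ref{dec}) show that $|\pi_ky_k|\le\vartheta$ for $m<k\le n$.

Let $w$ have rank at most $m$. Define $\bar y_m=P(w-u_m)$, and $\bar y_k=(1-\pi_k)\bar y_{k-1}$ for $k>m$. In the identity
$$
y_k-\bar y_k=(1-\pi_k)(y_{k-1}-\bar y_{k-1})+\pi_ky_k,
$$
the two terms on the right are orthogonal. Hence, for $m\le k\le n$,
$$
|y_k-\bar y_k|^2\le|P(u-w)|^2+n\vartheta^2\le C\|u-w\|^2+Cn^{-\beta}\Delta_m .
$$
The function $\bar y_m$ takes its values in a subspace of $V_t$ of dimension at most $2m\le n$, and $|\bar y_m|^2\le C(\|u-w\|^2+\Delta_m)$. For fixed $k$, apply Proposition~\ref{proj} to the vectors $r_{m+1},\dots,r_k$, completed by zeros, on each interval $[j-1,j]$ with $1\le j\le\ell$. Projecting $\bar y_k$ pointwise, we see that it lies within $C2^{-q}|\bar y_m|$ of a function of local rank at most $C\ell q^2\sqrt{mn}$.

Now write
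$$
e_k=\bar y_k+(y_k-\bar y_k)+(\chi_\ell-P)e_k+(1-\chi_\ell)e_k .
$$
The third term has local rank at most $Cn^{1-\beta}$. The squared norm of the fourth is at most $C\varepsilon_n$, by Lemma~\ref{high}. Inequality (\ref{descent}) therefore gives
$$
\Delta_k\le N(\Delta_k-\Delta_{k+1})+\Gamma\qquad(m\le k<n),
$$
where $N\ge1$ and
\begin{align*}
N&=C\big(n^{1-\beta}+\ell q^2\sqrt{mn}\big)\le Cn\big(n^{-\beta}+\kappa^{-1}\big),\\
\Gamma&=C\big(\|u-w\|^2+\varepsilon_n+(n^{-\beta}+4^{-q})\Delta_m\big).
\end{align*}
Equivalently, $\Delta_{k+1}-\Gamma\le(1-1/N)(\Delta_k-\Gamma)$. As $n-m\ge n/2$, we get
$$
\Delta_n\le\Gamma+\exp\big(-c\min(n^\beta,\kappa)\big)\Delta_m .
$$
Taking the infimum over $w$ proves (\ref{main2}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
In case (i), let $D_n=\Delta_n/\omega_n^2$ and $m=\lceil n/N_1\rceil$, with $N_1\ge4$ fixed. For large $n$, (\ref{main2}) and (\ref{moderate}) give
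$$
D_n\le CN_1^{2\nu}+CN_1^{2\nu}\big(n^{-\beta}+e^{-cN_1^{1/6}}\big)D_m .
$$
Choosing first $N_1$ and then $n$ large, we make the coefficient of $D_m$ smaller than $1/2$. By induction, $(D_n)$ is bounded.

In case (ii), let $D_n=\Delta_n/\omega_{m(n)}^2$ and $m=m(n)$. By (\ref{moderate}), $\varepsilon_n\le C\omega_m^2$ and $\omega_{m(m)}\le C(\log n)^{3\nu}\omega_m$. Also $n/(m\ell^2)\ge c\log n$ for large $n$. Hence
$$
D_n\le C+C(\log n)^{6\nu}\big(n^{-\beta}+e^{-c(\log n)^{1/6}}\big)D_m=C+o(1)D_m,
$$
and $(D_n)$ is again bounded. We conclude with (\ref{equiv}).
\end{proof}

\section{Rate of convergence for the Poisson equation}

For the linear Poisson equation, using both Euler equations gives a rate beyond the algebraic scale.

Let $A_t$ and $A_x$ be nonnegative self-adjoint operators on Hilbert spaces $H_t$ and $H_x$. On $H=H_t\otimes H_x$, let $A=A_t\otimes1+1\otimes A_x$, and assume that $A\ge1$. In this section $V=D(A^{1/2})$ and $\|v\|=\|A^{1/2}v\|_H$. The factors $r$ and $s$ range over $D(A_t^{1/2})$ and $D(A_x^{1/2})$, and
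$$
\E(v)=\tfrac12\|v\|^2-(f,v)_H,\qquad f\in H .
$$
After scaling, this includes the Dirichlet problem on $\T\times\X$ studied in \cite{LLM}, and all its tensor product Galerkin discretizations.

\begin{thm}\label{th3}
For all $m,n\ge1$ and every $g\in H$ of rank at most $m$,
$$
\|u-u_n\|\le\max\Big\{32\,\|f-g\|_H,\ 3\,\|f\|_H\,2^{-\sqrt{n/(3200\,m)}}\Big\}.
$$
\end{thm}

For $f$ of rank $m$, this has the same form as the bounds on $E_n(u)$ obtained from exponential sums \cite{Gra,DDGS}. The proof rests on the following identity. A related property, the preservation of positive semidefinite residuals for symmetric Lyapunov equations, was observed by Kressner and Sirkovi\'c \cite{KrS}.

\begin{lem}\label{resid}
The residuals $f_k=Ae_k$ belong to $H$. If $e_{k-1}\ne0$, then
$$
f_k=\big((1-P_{r_k})\otimes(1-P_{s_k})\big)f_{k-1},
$$
where $P_{r_k}$ and $P_{s_k}$ are the orthogonal projectors of $H_t$ and $H_x$ onto $\R r_k$ and $\R s_k$.
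\end{lem}

\begin{proof}
Assume that $f_{k-1}\in H$ and $e_{k-1}\ne0$. Then $z_k\ne0$, and the Euler equation with respect to $r$ reads
$$
\|s_k\|_{H_x}^2(A_t^{1/2}r_k,A_t^{1/2}r)_{H_t}+\|A_x^{1/2}s_k\|_{H_x}^2(r_k,r)_{H_t}=(f_{k-1},r\otimes s_k)_H .
$$
Thus $r_k\in D(A_t)$. Likewise $s_k\in D(A_x)$. Consequently,
$$
f_{k-1}-f_k=A_tr_k\otimes s_k+r_k\otimes A_xs_k\ \in\ \mathcal N:=H_t\otimes s_k+r_k\otimes H_x .
$$
The two Euler equations say that $f_k$ is orthogonal to $\mathcal N$ in $H$. So $f_k$ is the orthogonal projection of $f_{k-1}$ onto $\mathcal N^\perp=r_k^\perp\otimes s_k^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $\varepsilon=\|f-g\|_H$, and assume that $\|e_n\|>32\varepsilon$. Then $\|e_k\|>32\varepsilon$ for all $k\le n$. By Lemma~\ref{resid}, $\|f_k\|_H\le\|f\|_H$, and there is $g_k$ of rank at most $m$ with $\|f_k-g_k\|_H\le\varepsilon$. Set $\theta_k=\log_2(\|f\|_H^2/\|e_k\|^2)\ge0$.

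Fix $k<n$, let $J=\lceil\theta_k\rceil+1$, and define
$$
S=\sum_{j=0}^J2^{-j}\,\mathbf 1_{[0,2^j]}(A_t)\otimes\mathbf 1_{[0,2^j]}(A_x).
$$
On the joint spectrum of $A_t$ and $A_x$, one checks that
$$
0\le S\le4A^{-1}\qquad\mbox{and}\qquad S\ge\tfrac12(A^{-1}-2^{-J}).
$$
The function $w=Sg_k$ has rank at most $N=m(J+1)\le m(\theta_k+3)$. It satisfies $\|w\|\le4(\|e_k\|+\varepsilon)\le5\|e_k\|$, and
$$
\langle e_k,w\rangle=(f_k,Sg_k)_H\ge\tfrac12\big(\|e_k\|^2-2^{-J}\|f\|_H^2\big)-4\varepsilon\|e_k\|\ge\tfrac18\|e_k\|^2 .
$$
Choose a basis of the span of the first factors of $w$ which is orthogonal both in $H_t$ and for the form of $A_t$. This writes $w$ as a sum of at most $N$ products which are orthogonal in $V$. By (\ref{greedy}) with $L=1$, we get $\langle e_k,w\rangle\le\sqrt{2N\delta_{k+1}}\,\|w\|$. Therefore
$$
\|e_k\|^2-\|e_{k+1}\|^2=2\delta_{k+1}\ge\frac{\|e_k\|^2}{1600\,m(\theta_k+3)} .
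$$
Hence $\theta_{k+1}-\theta_k\ge1/(1600\,m(\theta_k+3))$, and by summation $(\theta_n+3)^2\ge n/(800\,m)$. Since $\|e_n\|=2^{-\theta_n/2}\|f\|_H$, the result follows.
\end{proof}

\section{Case of an inexact minimization}

Problem (\ref{algo}) is not convex, and implementations do not solve it exactly. This does not affect the rates of Theorem~\ref{th2}.

\begin{prop}
Theorem~\ref{th2} remains true if $r_k\otimes s_k$ is computed in either of the following ways.
\begin{itemize}
\item[(a)] For a fixed $\theta\in(0,1]$, one finds a product $r_k\otimes\tilde s$ of norm one such that $\langle R_{k-1},r_k\otimes\tilde s\rangle\ge\theta\,\langle R_{k-1},z\rangle$ for all $z\in\Sigma$ of norm one. One then minimizes the convex function $s\mapsto\E(u_{k-1}+r_k\otimes s)$.
\item[(b)] When $I=[0,1]$, one takes a local minimizer $(r_k,s_k)$ in (\ref{algo}) which decreases the energy.
\end{itemize}
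\end{prop}

\begin{proof}
Equation (\ref{euler}) holds in both cases. It implies (\ref{step}), so the energy is nonincreasing and the iterates remain in $K$. The only other property of (\ref{algo}) used in Lemma~\ref{lowrank} and in Section~4 is (\ref{greedy}), and the value of its constant plays no role.

In case (a), the proof of Lemma~\ref{basic} gives (\ref{greedy}) with an additional factor $1/\theta$. In case (b), the norm of $V$ is equivalent to a tensor product norm. Under this condition, it is shown in the proof of \cite[Theorem~5.1]{CEL} that local minimizers satisfy $|\langle R_k,z\rangle|\le C\|z_k\|\,\|z\|$ for all $z\in\Sigma$. Since $\|R_k-R_{k-1}\|\le L\|z_k\|$, this estimate and (\ref{step}) give (\ref{greedy}) with another constant.
\end{proof}

For a tensor product norm, one step of (a) consists of computing a leading singular vector of the gradient and solving one convex problem in the second variable.

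\section{Case of a non-compact perturbation}

We finally show that $(H2)$ cannot be replaced by a smallness condition.

\begin{thm}\label{th4}
Let $V=\ell^2\otimes\ell^2$ and $\eta>0$. There is a convex functional $\G$ with an $\eta$-Lipschitz gradient such that the minimizer $u$ of $\E$ has finite rank, while every sequence produced by (\ref{algo}) satisfies $\|u-u_n\|\ge cn^{-\nu}$ for all $n\ge1$ and some $c,\nu>0$.
\end{thm}

\begin{proof}
\emph{Step 1: the energy.} In this proof, $|\cdot|$ and $(\cdot,\cdot)$ are the norm and the scalar product of $\ell^2$. For a small $\varepsilon>0$, set
$$
\theta=\frac\varepsilon8,\qquad b=\frac4\theta,\qquad\kappa=\frac{\varepsilon^2}{2b^2},\qquad N_0=\lceil1/\kappa\rceil,\qquad N_{k+1}=\lceil(1+\kappa)N_k\rceil .
$$
Define $g^k\in\ell^2$ by
$$
g^k=N_k^{-1/2}\big(\varepsilon\,\mathbf 1_{[1,N_k]}+b\,\mathbf 1_{(N_k,N_{k+1}]}\big).
$$
Since $N_{k+1}-N_k\le2\kappa N_k$, we have $|g^k|^2\le2\varepsilon^2$. Fix a smooth function $\varphi:\R\to[0,1]$ equal to $1$ on $[-1,2]$ and supported in $(-2,3)$. For $\rho>0$ and $y\in\ell^2$, set
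$$
h(\rho)=\rho\sum_{k\ge0}\varphi\Big(\frac{\log\rho}{\log\theta}-k\Big)g^k,\qquad\Phi(y)=\tfrac12|y|^2-(h(|y|),y),
$$
with $h(0)=0$. The quantities $|h(\rho)|/\rho$, $|h'(\rho)|$ and $\rho|h''(\rho)|$ are bounded by an absolute constant times $\varepsilon$. Hence $y\mapsto\nabla\Phi(y)-y$ vanishes at $0$ and is Lipschitz with a constant $\eta'=C\varepsilon$. For $\varepsilon$ small enough and $y\ne0$,
\begin{equation}\label{grad}
\nabla\Phi(y)=\lambda(y)\,y-h(|y|),\qquad\lambda(y)\in[0.9,1.1],\qquad\frac{|y|}{\sqrt{2\Phi(y)}}\in[0.9,1.1].
\end{equation}
We view the elements of $V$ as matrices. Let $y^0$ be the positive multiple of $\mathbf 1_{[1,N_0]}$ such that $2\Phi(y^0)=1$, and let $u$ be the diagonal matrix with diagonal $y^0$. Denoting by ${\rm diag}$ and ${\rm off}$ the diagonal and the off-diagonal part, we define $\E$ by
$$
(1-\eta')\,\E(v)=\Phi\big({\rm diag}(u-v)\big)+\tfrac{1+2\eta'}2\,\|{\rm off}(u-v)\|^2 .
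$$
Then $\G=\E-\frac12\|\cdot\|^2$ is convex. Its gradient has Lipschitz constant $3\eta'/(1-\eta')$, which is at most $\eta$ for small $\varepsilon$. The minimizer is $u$, of rank $N_0$.

\smallskip
\emph{Step 2: each step changes one diagonal entry.} Assume that the current error is diagonal, with diagonal $y$. Let $z\in\Sigma$ be nonzero, and let $w={\rm diag}\,z$. By the Cauchy--Schwarz inequality, $\sum_i|w_i|\le\|z\|$. So there is a random vector $\widehat w$ with mean $w$ which has exactly one nonzero entry, of modulus $\|z\|$. Its variance is $\|z\|^2-|w|^2=\|{\rm off}\,z\|^2$, and therefore
$$
\mathbb{E}\,\Phi(y-\widehat w)\le\Phi(y-w)+\tfrac{1+\eta'}2\,\|{\rm off}\,z\|^2 .
$$
If ${\rm off}\,z\ne0$, some matrix with a single diagonal entry thus gives a strictly smaller energy than $z$. A minimizer is hence diagonal and of rank at most one. By induction, $e_n$ is diagonal, and its diagonal $y^n$ is obtained from $y^{n-1}$ by the best minimization of $\Phi$ along a single coordinate.

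\smallskip
\emph{Step 3: the error keeps spreading.} The sequence $\rho_n=\sqrt{2\Phi(y^n)}$ is nonincreasing, and it tends to $0$ by \cite[Theorem~2.1]{CEL}. Let $n_k$ be the first index at which $\rho_n\le\theta^k$, and call $[n_k,n_{k+1})$ round $k$. If $n$ belongs to round $k$, then (\ref{grad}) implies, coordinate by coordinate,
\begin{equation}\label{force}
h(|y^n|)\ge0.9\,\rho_n\,g^k .
\end{equation}
For such an $n$, we say that the coordinate $i$ is \emph{active} if
$$
i\le N_{k+1}\qquad\mbox{and}\qquad y_i^n\ge\tfrac\varepsilon2\,\rho_nN_k^{-1/2}.
$$
The first $N_0$ coordinates are active at $n=0$. An active coordinate remains active. If it is not updated, this holds because the threshold is nonincreasing. If it is updated at step $n$, then $\partial_i\Phi(y^n)=0$, and this follows from (\ref{grad}) and (\ref{force}). Here $y^n\ne0$, because other active coordinates were left unchanged.

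We prove by induction on $k$ that, at step $n_k$, the first $N_k$ coordinates are active and at least $N_k-1$ of them are greater than or equal to $a_k:=\frac\varepsilon2\theta^kN_k^{-1/2}$. This is clear for $k=0$. Assume it for $k$. Since $|y^{n_{k+1}}|\le2\theta^{k+1}$, at most $N_k/4$ coordinates of $y^{n_{k+1}}$ are greater than or equal to $a_k$. Hence
\begin{equation}\label{long}
n_{k+1}-n_k\ge\tfrac34N_k-1\ge\tfrac12N_k .
\end{equation}
Some $n$ in round $k$ thus satisfies $\Phi(y^n)-\Phi(y^{n+1})\le\theta^{2k}/N_k$. As $\nabla\Phi$ is $2$-Lipschitz and the step is optimal, for all $i$ we have
$$
|\partial_i\Phi(y^n)|\le2\theta^kN_k^{-1/2}\le\tfrac b2\,\rho_nN_k^{-1/2}.
$$
For $N_k<i\le N_{k+1}$, (\ref{grad}) and (\ref{force}) then give $\lambda(y^n)\,y_i^n\ge0.4\,b\,\rho_nN_k^{-1/2}$, so $i$ is active. At the last step of round $k$, the first $N_{k+1}$ coordinates are therefore active, and hence at least $a_{k+1}$. Only one of them can change at the next step. This completes the induction.

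By (\ref{long}), any $n\ge1$ in round $k$ satisfies $n\ge(1+\kappa)^k$. Hence $\rho_n>\theta^{k+1}\ge\theta n^{-\nu}$, with $\nu=\log(1/\theta)/\log(1+\kappa)$. Since $\|e_n\|\ge0.9\rho_n$, the theorem is proved.
\end{proof}

\section{Conclusion}

For the penalized obstacle problem with random data, never revising the previous terms costs asymptotically nothing on the algebraic scale: the greedy expansion has the rate and the leading constant of the Karhunen--Lo\`eve expansion of the solution. The rates persist for principal parts with two separated terms or with one analytic parameter, up to a logarithm for Poisson-type equations, and they do not require a global minimization at each step. Theorem~\ref{th4} shows that these properties depend on the structure of the problems and not on convexity and smoothness alone.

Theorems~\ref{th1} and~\ref{th2} are asymptotic. The number of terms from which they take effect depends on the problem, in particular on the penalization parameter, and they do not assert that exponential rates are preserved.

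The main question left open concerns principal parts with several parameters, such as general random diffusion coefficients or the committor problem with a non-separated potential. With two or more parameters, the dimensions in Step~3 of the proof of Proposition~\ref{proj} are no longer summable, and we do not know whether the algorithm remains optimal. We also do not know whether a logarithm is necessary in Theorem~\ref{th2}(ii).

\end{document}
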